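\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\SN}{{\mathit{SN}}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\cusp}{\operatorname{Cusp}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cExt}{{\mathcal E}xt}

\begin{document}

\title{Simultaneous normalization without properness}
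\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $f:X\to S$ be a morphism of finite type whose fibers are generically geometrically reduced. A simultaneous normalization of $f$ is a finite morphism $Y\to X$ such that $Y$ is flat over $S$ and the geometric fibers of $Y$ are the normalizations of those of $X$. For $T\to S$, let $\SN(T)$ be the set of simultaneous normalizations of $X_T:=X\times_ST\to T$. Our conventions are fixed in (\ref{family.defn}).

For reduced curve singularities over a normal base, a simultaneous normalization exists iff the $\delta$-invariant is constant. This goes back to Teissier and Raynaud \cite{tei}. The proof was completed by Chiang-Hsieh and Lipman \cite{chl}, who also treated projective morphisms. Isolated non-normal singularities over a regular base of dimension 1 are studied in \cite{greuel, gp}.

The most general result so far is Koll\'ar's theorem that $\SN$ is representable when $f$ is proper \cite[Thm.~1]{kol11}. It rests on the moduli of husks, so it does not apply to germs or to affine families. The problem of finding local versions of such theorems is raised in \cite{hull}. They are known for flatness \cite[4.1.1]{rg} and, over complete local rings, for hulls \cite[Chap.~9]{book}. Neither deals with the modifications in codimension 1 that normalization involves.

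Without properness, two things can go wrong. First, singularities of nearby fibers may run off to infinity. We say that a local scheme $T\to S$ has the {\it extension property} if every simultaneous normalization defined over a neighborhood of the closed fiber of $X_T$ extends uniquely to $X_T$. Second, the normalization of a fiber may be ramified along a divisor, and then it has infinitesimal deformations. We call the image of this divisor the {\it cuspidal locus} $\cusp(X_s)$. Our main theorem says that there are no other obstacles, and that the second one disappears on reduced schemes.

\begin{thm}\label{main.thm}
Let $S$ be an excellent scheme and $f:X\to S$ a separated morphism of finite type whose fibers are generically geometrically reduced.
\begin{enumerate}
\item The restriction of $\SN$ to reduced schemes is represented by a scheme of finite type over $S$ iff every reduced, complete, local $T\to S$ has the extension property.
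\item Assume that $\cusp(X_s)$ is proper for every $s\in S$. Then $\SN$ is represented by a scheme iff every complete, local $T\to S$ has the extension property.
\item If $f$ is affine and $\SN$ is representable, then the assumption of (2) holds.
\end{enumerate}
The schemes in (1) and (2) are separated and quasi-finite over $S$, and they have the same geometric points as $S$.
\end{thm}

The assumption of (2) holds for families of curves, and for fibers with normal crossings in codimension 1. The following special case contains Koll\'ar's theorem.

\begin{cor}\label{nn.cor}
Let $f$ be as in (\ref{main.thm}). Assume that the locus where $f$ fails to be flat with geometrically normal fibers is proper over $S$. Then $\SN$ is representable.
\end{cor}

We deduce (\ref{main.thm}) from a local theorem, in which nothing is assumed at infinity. Let $S$ be local with closed point $s$, and let $W\subset X_s$ be a closed subset, for instance a point. For a local morphism $(t,T)\to(s,S)$, let $\SN_W(T)$ be the set of germs of simultaneous normalizations of $X_T$ along the preimage $W_t\subset X_t$ of $W$.

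\begin{thm}\label{local.thm}
Let $f$ be as in (\ref{main.thm}), with $(s,S)$ Henselian local, and let $W\subset X_s$ be closed.
\begin{enumerate}
\item On reduced, Henselian, local schemes, $\SN_W$ is represented by a finite, radicial $S$-scheme.
\item The same holds on all Henselian, local schemes if every irreducible component of $\cusp(X_s)$ that meets $W$ is proper and contained in $W$. If $\cusp(X_s)\cap W=\emptyset$, we get a closed subscheme of $S$.
\item If $W=\{x\}$ is a closed point, then the condition in (2) is also necessary. That is, $\SN_W$ is represented by a finite $S$-scheme iff $X_s$ is a curve or $x\notin\cusp(X_s)$.
\end{enumerate}
\end{thm}

The restrictions in these theorems are needed. By (\ref{node.exmp}), the extension property can fail for affine families of nodal curves. By (\ref{edge.exmp}), for a cuspidal edge no scheme of finite type describes the non-reduced base changes that admit a simultaneous normalization. One case is left open: if $f$ is not affine and some cuspidal locus is not proper, we decide representability only on reduced schemes.

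The proof of (\ref{local.thm}.2) follows Artin's method of algebraizing formal moduli. This cannot work for (\ref{local.thm}.1), where the tangent spaces may be infinite dimensional. The key step there is (\ref{cusp.prop}). Much as in \cite{chl}, we view the normalization as a point of a Grassmannian, but now over the function field of a cuspidal divisor. We show that the coordinates of this point have no poles, and take the algebra generated by their coefficients.

The last section gives a valuative criterion for simultaneous normalization, and the $\delta$-constant criterion over weakly normal bases.

\section{Infinitesimal theory}

\begin{defn}\label{family.defn}
Fix $n$. A {\it family} is a separated morphism of finite type $f:X\to S$, with $S$ excellent and Noetherian, whose fibers have dimension $\leq n$ and are geometrically reduced at the generic points of their $n$-dimensional components. As for the husks of \cite{kol11}, only the top dimensional components are normalized. Thus $\bar X_{\bar s}$ is the normalization of the union of the $n$-dimensional components of the geometric fiber $X_{\bar s}$. The results of the introduction are meant in this sense, with ``normal'' read as ``normal of dimension $n$'' in (\ref{nn.cor}) and ``curve'' as ``$n=1$'' in (\ref{local.thm}.3). For pure dimensional fibers these are the usual notions.

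The {\it cuspidal locus} $\cusp(X_s)\subset X_s$ is the image of the $(n-1)$-dimensional components of the ramification locus of $\bar X_{\bar s}\to X_{\bar s}$. It commutes with field extensions and with smooth morphisms. Set $\cusp(X/S):=\bigcup_s\cusp(X_s)$.

For any $T\to S$, a {\it simultaneous normalization} of $X_T$ is a finite morphism of finite presentation $Y\to X_T$ such that $Y$ is flat over $T$ and $Y_{\bar t}=\bar X_{\bar t}$ for every geometric point of $T$. We view $\cO_Y$ as a sheaf on $X_T$.

Complete local rings are assumed Noetherian.
\end{defn}

\begin{lem}\label{open.lem}
Let $T\to S$ be Noetherian and $Y\to X_T$ finite.
\begin{enumerate}
\item Let $x\in X_t$. Assume that $Y$ is flat over $T$ at the points over $x$, and that $Y_{\bar t}=\bar X_{\bar t}$ over a neighborhood of $x$. Then $Y$ is a simultaneous normalization over a neighborhood of $x$ in $X_T$.
\item A simultaneous normalization is an isomorphism near every point where the fiber of $X_T$ is geometrically normal of dimension $n$.
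\item If $X_T$ has a simultaneous normalization, then $\cusp(X_T/T)$ is closed.
\end{enumerate}
\end{lem}

Proof. At a point as in (2), $\cO_{X_T}\to\cO_Y$ is onto by Nakayama's lemma, hence injective since $Y$ is flat.

In (1), $Y$ is flat with geometrically normal fibers of pure dimension $n$ over a neighborhood of $x$ \cite[IV.12.1.1, IV.12.1.6]{ega}. By the previous argument, the supports of the kernel and cokernel of $\cO_{X_T}\to\cO_Y$ have fiber dimension $<n$ at $x$, hence near $x$. This proves (1).

Finally, $\cusp(X_T/T)$ is the image of the closed set where the support of $\Omega_{Y/X_T}$ has fiber dimension $\geq n-1$. \qed

\begin{lem}\label{unique.lem}
Let $T\to S$ be Noetherian and $Y\in\SN(T)$. Let $j:U\to X_T$ be an open subset that is smooth of relative dimension $n$ over $T$ and contains the generic points of the $n$-dimensional components of all fibers. Then $\cO_Y\subset j_*\cO_U$, and the following hold.
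\begin{enumerate}
\item If $T$ is reduced, then $\cO_Y$ is the integral closure of $\cO_{X_T}$ in $j_*\cO_U$. In particular, $Y$ is unique.
\item Let $T$ be local with maximal ideal $\fm$, and $x$ a point of the closed fiber. If $Y'\in\SN(T)$ agrees with $Y$ at $x$ modulo every $\fm^m$, then it agrees with $Y$ near $x$.
\end{enumerate}
\end{lem}

Proof. Locally on $X_T$ there is a function $h$ such that $(h=0)$ contains $X_T\setminus U$ and has fiber dimension $<n$. Then $h$ is a nonzerodivisor on the fibers of $Y$. So
$\cO_Y\subset j_*\cO_U\subset\cO_Y[h^{-1}]$,
and the sheaves $h^{-e}\cO_Y/\cO_Y$ are flat over $T$ and commute with base change.

In (1), an integral section of $j_*\cO_U$ has zero class in $\cO_Y[h^{-1}]/\cO_Y$ over the generic points of $T$. By flatness its class is zero.

In (2), the map $\cO_{Y'}\to h^{-e}\cO_Y/\cO_Y$, defined for $e\gg 0$, vanishes at $x$ modulo every $\fm^m$. So it vanishes at $x$ by Krull's theorem, and we conclude by symmetry. \qed

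\medskip

For reduced, excellent $T$, we write $X_T^\nu$ for the normalization of $X_T$ in the locus where $X_T\to T$ is smooth of relative dimension $n$. It is finite over $X_T$, commutes with \'etale base change, and is the only candidate for a simultaneous normalization.

\begin{say}[Formal properties]\label{formal.say}
By (\ref{open.lem}.1) and \cite[IV.8, IV.11.2.6]{ega}, $\SN$ commutes with filtered colimits of rings, and $\SN_W$ with filtered colimits of local rings along local maps. By (\ref{unique.lem}), simultaneous normalizations have no automorphisms, so $\SN$ is an fpqc sheaf. If $C_1\to C_0$ is any ring map and $C_2\to C_0$ is onto with nilpotent kernel, then flat modules patch \cite[2.2]{ferrand}, and therefore
$$
\SN(C_1\times_{C_0}C_2)=\SN(C_1)\times_{\SN(C_0)}\SN(C_2).
\eqno{(\ref{formal.say}.1)}
$$

We use {\it Artin approximation} in the following form \cite{popescu}. Let $C$ be an excellent, Henselian, local ring. Let $F$ be a functor on local $C$-algebras and local maps that commutes with filtered colimits. If $F(\hat C)\neq\emptyset$ then $F(C)\neq\emptyset$.
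\end{say}

\begin{say}[Obstructions]\label{obs.say}
Let $V$ be an affine, Noetherian $S$-scheme, and let $\xi\in\SN(V)$ be given by $g:Y\to V$. Set
$$
\mathbb K:=\operatorname{Cone}\bigl(g^*L_{V/S}\to L_{Y/X}\bigr),
$$
where $L$ is the cotangent complex. Since $g$ is flat, the transitivity triangles show that $\mathbb K$ commutes with every base change $V'\to V$. It has coherent cohomology, since $\xi$ is locally defined over an $S$-scheme of finite type. We have ${\mathcal H}^0(\mathbb K)=\Omega_{Y/X_V}$, and both ${\mathcal H}^0(\mathbb K)$ and ${\mathcal H}^{-1}(\mathbb K)$ vanish where $Y\to X_V$ is an isomorphism.

For an $\cO_V$-module $M$ set $\cT^i(M):=\cExt^i(\mathbb K,g^*M)$ and $T^i(M):=\Ext^i(\mathbb K,g^*M)$. There are natural maps
$$
\alpha^i:\Ext^i(L_{V/S},M)\to\Ext^i(g^*L_{V/S},g^*M)\to T^{i+1}(M).
$$
Let $V'$ be a square zero extension of $V$ by $M$, with class $e\in\Ext^1(L_{V/S},M)$. A lifting of $\xi$ to $V'$ is an extension $Y'$ of the $X$-scheme $Y$ by $g^*M$, together with an isomorphism between the two extensions of $g^{-1}\cO_V$ by $g^*M$ that are induced by $Y'$ and by $V'$. Thus \cite[III.1.2.3]{illusie} gives the following. A lifting exists iff $\alpha^1(e)=0$. The liftings form a torsor under $T^1(M)$. The automorphisms of the extension $V'$ act on them through $\alpha^0$.

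Since $\cT^0(M)=0$, we have $T^1(M)=H^0\bigl(\cT^1(M)\bigr)$ and an exact sequence
$$
0\to H^1\bigl(\cT^1(M)\bigr)\to T^2(M)\to H^0\bigl(\cT^2(M)\bigr).
\eqno{(\ref{obs.say}.1)}
$$
For $w\in V$ set $\cT^i_w:=\cT^i(k(w))$. These are coherent sheaves on $Y_w$ that commute with field extensions. As ${\mathcal H}^{-1}$ is torsion,
$\cT^1_w=\cExt^1\bigl(\Omega_{Y_w/X_w},\cO_{Y_w}\bigr)$.
This is nonzero at the codimension 1 points of the ramification locus. Since $Y_w$ is $S_2$, it is zero away from their closures. So {\it the support of $\cT^1_w$ maps onto $\cusp(X_w)$}.
\end{say}

\begin{lem}\label{unram.lem}
For Noetherian $T$, any two elements of $\SN(T)$ agree over $X_T\setminus\cusp(X_T/T)$.
\end{lem}

Proof. Let $t\in T$. The two agree over $k(t)$ by (\ref{unique.lem}.1). Away from $\cusp(X_t)$ we have $\cT^1_t=0$, so there they agree over every $\cO_{T,t}/\fm^m$. Now use (\ref{unique.lem}.2). \qed

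\section{Henselian bases}

We start with the algebraization of formal simultaneous normalizations.

\begin{prop}\label{eff.prop}
Let $f:X\to S=\spec C$ be a family, where $(C,\fm)$ is complete local. Assume that the cuspidal locus of the closed fiber $X_s$ is proper. Then every compatible system $Y_m\in\SN(C/\fm^m)$ comes from a simultaneous normalization over an open neighborhood of $X_s$.
\end{prop}

Proof. Cover $X$ by finitely many affine open sets $\spec R$. Let $\hat R$ be the $\fm$-adic completion of $R$, and $\hat G$ the limit of the coordinate rings of the $Y_m$ over $\spec R$. This is a finite $\hat R$-algebra that is flat over $C$. Set $\bar G:=\hat G/\fm\hat G$. All closed points of $\spec\hat R$ lie over $s$, so we may freely replace $X$ by a neighborhood of $X_s$.

First we solve the problem on a smooth cover. By \cite{popescu}, $\hat R$ is a filtered colimit of smooth $R$-algebras $R_i$. For large $i$ there is a finite $R_i$-algebra $G_i$ with $G_i\otimes_{R_i}\hat R=\hat G$ and $G_i/\fm G_i\cong\bar G\otimes_RR_i$. For $j\geq i$ set $G_j:=G_i\otimes_{R_i}R_j$ and $J_j:=\ker[\fm\otimes_CG_j\to G_j]$. Since
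$$
\Tor_1^{R_i}\bigl(\bar G\otimes_RR_i,R_j\bigr)=\Tor_1^R\bigl(\bar G,R_j\bigr)=0,
$$
the module $J_j$ is generated by the image of $J_i$. Now $J_i$ is finitely generated, and $\varinjlim J_j=0$ because $\hat G$ is flat. So $J_j=0$ for large $j$, and $G_j$ is flat over $C$ along the closed fiber. By (\ref{open.lem}.1), it is a simultaneous normalization of $\spec R_j\to S$ near that fiber, with $n$ increased by the relative dimension of $R_j$ over $R$.

After shrinking $X$, we thus have a smooth surjection $p:\tilde X\to X$, a simultaneous normalization $\tilde Y\to\tilde X$, and $X$-morphisms $\spec\hat R\to\tilde X$ that pull back $\cO_{\tilde Y}$ to $\hat G$.

The set $Z:=\cusp(X/S)$ is closed, since $p^{-1}(Z)$ is closed by (\ref{open.lem}.3). Its closed fiber is proper. By \cite[III.5.5.1]{ega}, we can shrink $X$ so that $Z$ is proper over $S$. By (\ref{unram.lem}), the two pull-backs of $\tilde Y$ to $\tilde X\times_X\tilde X$ agree away from $Z$. So $\tilde Y$ descends to a simultaneous normalization $Y^\circ$ over $X\setminus Z$.

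It remains to extend $Y^\circ$ across $Z$. Let $i:X\setminus Z\to X$ be the inclusion, $I$ the ideal sheaf of $Z$, and $j:U\to X$ the locus where $f$ is smooth of relative dimension $n$. By flat base change, $\cO_{\tilde Y}\subset p^*i_*\cO_{Y^\circ}$. Choose a coherent subsheaf $\cM\subset i_*\cO_{Y^\circ}\subset j_*\cO_U$ such that $\cO_{\tilde Y}\subset p^*\cM$. The quotient is killed by some $I^e$.

Pulling back to $\hat R$ gives maps $\hat G\to\cM\otimes\hat R$ whose cokernels are killed by $I^e$. They are the identity over $U$, and neither side has nonzero sections supported outside $U$. So they are injective, and they are compatible on the overlaps of the affine open sets. Their cokernels therefore define a coherent quotient of the formal completion of $\cM/I^e\cM$.

Since $Z$ is proper, the existence theorem \cite[III.5.1.4]{ega} shows that this quotient is algebraic. We obtain a coherent subsheaf $G\subset\cM$ with $G\otimes\hat R=\hat G$. The $\spec \hat R$ are flat over $X$ and cover $X_s$. Hence, near $X_s$, $G$ is a subalgebra of $j_*\cO_U$ that is flat over $S$ and reduces to the $\cO_{Y_m}$. We conclude by (\ref{open.lem}.1). \qed

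\begin{say}[Proof of (\ref{local.thm}.2--3)]\label{local.pf}
Write $S=\spec A$, with maximal ideal $\fm_A$ and residue field $k$. Unless stated otherwise, $A$-algebras are local with local structure map.

{\it Step 1.} There is a finite, flat $A$-algebra $A'$ such that $A'/\fm_AA'$ is a purely inseparable field extension of $k$ over which the normalization of $X_s$ is geometrically normal. Tensoring with $A'$ preserves Henselian local rings. Suppose that $\SN_W$ is represented over $A'$ by a finite algebra. The two pull-backs of this algebra to $A'\otimes_AA'$ represent the same functor, so it descends to $A$. The descended algebra represents $\SN_W$, by finite flat descent. So in Steps 2--4 we assume that $\SN(k)\neq\emptyset$.

{\it Step 2.} Remove from $X$ the components of $\cusp(X_s)$ that miss $W$. Also remove the images of the closures of those associated points of $\cT^2_s$ for which this image misses $W$. Now $\cusp(X_s)$ is proper and contained in $W$.

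We claim that $\SN(C)=\SN_W(C)$ for every Artin $A$-algebra $C$. Let $K$ be its residue field and $X'\subset X_C$ an open set containing $W_K$. Over $K$, the support of $\cT^1$ and the associated points of $\cT^2$ lie over $X'$. By (\ref{obs.say}.1), restriction to $X'$ is bijective on $T^1(K)$ and injective on $T^2(K)$. The claim follows by induction on the length of $C$. Together with (\ref{eff.prop}) and (\ref{unique.lem}.2), it shows that
$$
\SN_W(C)=\varprojlim\SN(C/\fm_C^m)\quad\mbox{for every complete $A$-algebra $C$.}
\eqno{(\ref{local.pf}.1)}
$$

{\it Step 3.} The tangent space $H^0(\cT^1_s)$ is finite dimensional. By (\ref{formal.say}.1) and \cite[2.11]{sch}, on Artin algebras with residue field $k$ the functor $\SN$ is pro-represented by a complete local $\hat A$-algebra $\hat B$.

If $C$ is an Artin algebra with residue field $K$, then $\SN(C)=\SN(C\times_Kk)$ by (\ref{formal.say}.1), and $C\times_Kk$ is a filtered union of Artin algebras with residue field $k$. So $\hat B$ works for all Artin algebras. By (\ref{local.pf}.1), it represents $\SN_W$ on all complete algebras.

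Let $\fp\subset\hat B$ be a prime containing $\fm_A\hat B$. Then $\SN_W(\hat B/\fp)$ has only one element by (\ref{unique.lem}.1). So the quotient map $\hat B\to\hat B/\fp$ coincides with $\hat B\to k\to\hat B/\fp$, and $\fp$ is maximal. Thus $\hat B$ is finite over $\hat A$.

{\it Step 4.} To an arbitrary, not necessarily local, $A$-algebra $C$ assign the germs of simultaneous normalizations along the whole preimage of $W$ in $X_C$. This functor commutes with filtered colimits. It agrees with $\SN_W$ on Artin algebras and on $\hat B$. So the universal element over $\hat B$ is an effective versal deformation. By the algebraization theorem (\cite[1.6]{artin}, \cite[1.5]{cdj}), there is a Henselian $A$-algebra $B$, which is the Henselization of a local ring of an algebra of finite type, with completion $\hat B$ and with an element $\xi\in\SN_W(B)$ that induces the universal one. As $B/\fm_AB$ is Artinian, $B$ is finite over $A$.

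We check that $\Hom_A(B,C)\to\SN_W(C)$ is bijective for Henselian $C$. By passing to colimits, we may assume that $C$ is the Henselization of a local ring of an $A$-algebra of finite type. The map is bijective for $\hat C$. So it is injective for $C$, and it is surjective by Artin approximation.

{\it Step 5.} The residue field of $B$ is purely inseparable over $k$, so $B\otimes_AB$ is local. By (\ref{unique.lem}.1), the two maps $B\to\red(B\otimes_AB)$ agree, hence $\spec B\to S$ is radicial. If $\cusp(X_s)\cap W=\emptyset$, then the two maps to $B\otimes_AB$ agree by (\ref{open.lem}.3) and (\ref{unram.lem}). So $\spec B\to S$ is a finite monomorphism, that is, a closed embedding. This proves (\ref{local.thm}.2).

Finally, let $W=\{x\}$. If $n=1$ then $\cusp(X_s)$ is finite and (\ref{local.thm}.2) applies. If $n\geq 2$ and $x\in\cusp(X_s)$, then the tangent space $\SN_W(\bar k[\epsilon])$ is the sum of the stalks of $\cT^1_{\bar s}$ at the points over $x$. It is infinite dimensional, which proves (\ref{local.thm}.3). \qed
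\end{say}

Next we show that the universal property spreads to nearby points.

\begin{lem}\label{spread.lem}
Let $f:X\to S$ be a family with $S$ affine, $V\to S$ a finite, radicial morphism and $\xi\in\SN(V)$. Let $v\in V$ and $B:=\cO^h_{V,v}$. Assume that
\begin{enumerate}
\item $\cusp(X_w)$ is proper for every $w\in V$, and
\item if $B'$ is a square zero extension of $B$ by the residue field of a prime ideal, then every lifting of $\xi$ to $B'$ is the pull-back of $\xi$ by a unique retraction $B\to B'$ over $S$.
\end{enumerate}
Then, for every $w$ near $v$ with image $t\in S$, the pair $(\cO^h_{V,w},\xi)$ represents $\SN_{X_t}$ on Henselian local $\cO^h_{S,t}$-algebras.
\end{lem}

Proof. Let $V^\circ$ be the set of points $w$ such that, for $M=k(w)$, the map $\alpha^0$ is bijective and $\alpha^1$ is injective. By (\ref{obs.say}), this is the same as the retraction property in (2) for extensions by $k(w)$. The condition is unaffected by \'etale base change, so $V^\circ$ contains all generalizations of $v$.

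We claim that if $w\in V^\circ$, then $V^\circ$ contains a dense open subset of the integral scheme $Z:=\overline{\{w\}}$. Take $M=\cO_Z$ and shrink $Z$ as needed. The complexes $L_{V/S}$ and $\mathbb K$ are locally bounded above complexes of finite free modules. By generic flatness, we may assume that $\Ext^i(L_{V/S},M)$ and $\cT^i(M)$ are flat over $Z$ for $i\leq 2$ and commute with passing to residue fields. By (1), we may assume that $\cT^1(M)$ has proper support, and that its $H^0$ and $H^1$ are free and commute with base change. Then $\alpha^0$ is a map of finite free modules that is bijective at $w$, hence near $w$.

Set $F:=\Ext^1(L_{V/S},M)$, and let $F'$ be the kernel of $F\to H^0(\cT^2(M))$. For a finite affine cover $\{Y_a\}$ of $Y$ we have injections
$$
F'\to H^1\bigl(\cT^1(M)\bigr)\quad\mbox{and}\quad
F/F'\to\textstyle\bigoplus_aH^0\bigl(Y_a,\cT^2(M)\bigr).
$$
By generic freeness \cite[8.1]{hr}, we may assume that $F/F'$ and both cokernels are free. Then both maps stay injective over every residue field. By (\ref{obs.say}.1), so does $\alpha^1$. This proves the claim.

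It follows that no irreducible component of the closure of $V\setminus V^\circ$ passes through $v$. Thus $V^\circ$ is a neighborhood of $v$.

Let $w\in V^\circ$ and $E:=\cO^h_{V,w}$. Let $B_t$ be the algebra given by (\ref{local.thm}.2) for $\cO^h_{S,t}$ and $W=X_t$. Then $\xi$ defines a finite map $B_t\to E$. Let $E'$ be a square zero extension of $E$ by $k(w)$, as a $B_t$-algebra. It carries a lifting of $\xi$ near the closed fiber. This lifting extends everywhere, since $E'$ and $E$ agree away from the closed point. So $E'\to E$ has a unique $B_t$-linear section.

Uniqueness shows that $B_t\to E$ is unramified. The residue field extension is purely inseparable, so $B_t\to E$ is onto. Existence then shows that its kernel has no nonzero map to $k(w)$. Thus $B_t=E$. \qed

\section{Cuspidal divisors}

The next lemma will be used to exclude poles. In characteristic 0, a stronger result is in \cite[14.2]{flat}. The use of big Cohen--Macaulay algebras to kill local cohomology follows \cite{ms}.

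\begin{lem}\label{bcm.lem}
Let $(R,\fm)$ be an excellent, normal, local domain and $0\neq t\in\fm$. Assume that $R_0:=R/tR$ is regular in codimension 1 and that its normalization $\bar R_0$ is regular. Then $R_0$ is normal.
\end{lem}

Proof. By localizing and completing, we may assume that $R$ is complete, that $\dim R_0\geq 2$, and that $R_0$ is normal on the punctured spectrum. Then $H^1_\fm(R_0)=\bar R_0/R_0$ and $H^2_\fm(R_0)=H^2_\fm(\bar R_0)$. So we have an exact sequence
$$
0\to\bar R_0/R_0\to H^2_\fm(R)\stackrel{t}{\longrightarrow}H^2_\fm(R)\stackrel{r}{\longrightarrow}H^2_\fm(\bar R_0).
$$
Since $R$ is normal of dimension $\geq 3$, the module $H^2_\fm(R)$ has finite length \cite[VIII.2.3]{sga2}. If $r=0$, then it vanishes by Nakayama's lemma and we are done. This settles the case $\dim R_0\geq 3$.

Let $\dim R_0=2$. The punctured spectrum of $R_0$ is connected \cite[XIII.2.1]{sga2}, so $\bar R_0$ is local, say with maximal ideal $\fn$ and residue field $\kappa$. By \cite{andre} there is a balanced big Cohen--Macaulay $R$-algebra $P$. Set $P_0:=P/tP$. Then $H^i_\fm(P_0)=0$ for $i\leq 1$. So $P_0$ equals its ring of sections on the punctured spectrum, and hence it is an $\bar R_0$-algebra. Also $P_0\neq\fn P_0$.

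On socles, the map $H^2_\fn(\bar R_0)\to H^2_\fn(P_0)$ is
$$
\kappa=\Ext^2_{\bar R_0}(\kappa,\bar R_0)\to\Ext^2_{\bar R_0}(\kappa,P_0)=P_0/\fn P_0,
$$
which is nonzero. So this map is injective. Its composite with $r$ factors through $H^2_\fm(P)=0$. Thus $r=0$. \qed

\begin{defn}\label{chart.defn}
Let $f:X\to S$ be a family, $s\in S$ any point and $W\subset X_s$ a closed subset. To {\it shrink} $S$ means to replace it by an affine \'etale neighborhood $(s_1,S_1)$ with $k(s_1)=k(s)$. A {\it chart} at $s$ is such a neighborhood together with a finite, radicial morphism $V\to S_1$ that has a point $v$ over $s_1$.

The chart is {\it necessary} if the following holds. Let $(t,T)$ be a reduced, Noetherian, Henselian, local scheme and $T\to S_1$ a morphism that sends $t$ into the image of $V$. Assume that
\begin{enumerate}
\item either $\SN(T)\neq\emptyset$,
\item or $t$ maps to $s_1$ and $\SN_W(T)\neq\emptyset$.
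\end{enumerate}
Then $T\to S_1$ lifts to $V$. The lifting is unique, since $T$ is reduced and $V\to S_1$ is radicial.

When looking for necessary charts, we may replace $X$ by an open subset containing $W$. We may also replace $f$ by $X_V\to V$, where $V$ is a necessary chart that we have already found. Indeed, the \'etale neighborhoods of $v$ that come from $S_1$ are cofinal, so a necessary chart for $X_V\to V$ gives one for $f$.
\end{defn}

\begin{lem}\label{chart.lem}
If $\cusp(X_s)\cap W=\emptyset$, then there is a necessary chart with $\SN_W(\cO_{V,v})\neq\emptyset$.
\end{lem}

Proof. Spread out the closed subscheme of $\spec\cO^h_{S,s}$ given by (\ref{local.thm}.2) to a closed subscheme $V\subset S_1$. After shrinking $X$ around $W$, the universal germ extends to $\xi\in\SN(V)$. By (\ref{open.lem}.3) we may assume that $\cusp(X_V/V)=\emptyset$.

Then liftings of $\xi$ as in (\ref{spread.lem}.2) are unique by (\ref{obs.say}). Each of them gives a retraction by (\ref{local.thm}.2), and retractions are unique since $V\subset S_1$ is closed. So (\ref{spread.lem}) applies. After shrinking $S_1$, it covers case (\ref{chart.defn}.1). Case (\ref{chart.defn}.2) holds by the choice of $V$. \qed

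\begin{prop}\label{cusp.prop}
Assume that $f$ is smooth at the generic points of the $n$-dimensional components of $X_s$. Let $\eta$ be the generic point of a component of $\cusp(X_s)$ that meets $W$. Then there is a necessary chart such that $V$ is reduced and $X_V^\nu$ is a simultaneous normalization near the point over $\eta$.
\end{prop}

Proof. {\it Step 1: A projection.} Choose $u_1,\dots,u_n\in\cO_{X,\eta}$ such that $u_1,\dots,u_{n-1}$ give a transcendence basis of $k(\eta)/k(s)$ and $u_n$ gives a parameter of the 1-dimensional ring $\cO_{X_s,\eta}$. They define a map to $\bA^n_S$ that is quasi-finite at $\eta$. It sends $\eta$ to $(\zeta,0)$, where $\zeta$ is the generic point of $\bA^{n-1}_s$.

Let $\Lambda$ be the Henselization of $\bA^n_S$ at $(\zeta,0)$. Then $\cO^h_{X,\eta}$ is finite over $\Lambda$. Over the generic point of the closed fiber of $\Lambda$, it is flat over $\Lambda$ by the fiberwise criterion, and $f$ is smooth there. So there is a nonunit $d\in\Lambda$, nonzero on the closed fiber, such that $\cO^h_{X,\eta}[d^{-1}]$ is free over $\Lambda[d^{-1}]$ and maps into the smooth locus of $f$. The ring $\Lambda/(d)$ is finite and flat over the Henselization of $\bA^{n-1}_S$ at $\zeta$.

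Spreading out and shrinking $S$, we obtain affine schemes and maps
$$
X\longleftarrow X_1\longrightarrow Q\longrightarrow P\longrightarrow S
$$
with the following properties.
\begin{enumerate}
\item $P$ is an \'etale neighborhood of $\zeta\in\bA^{n-1}_S$ with the same residue field, $Q$ is \'etale over $\bA^1_P$, $X_1\to Q$ is finite and $X_1\to X$ is \'etale.
\item $D:=(d=0)\subset Q$ is finite over $P$, and $\cO_D$ is a free $\cO_P$-module. Only one point of $X_1$ lies over both $D$ and $\zeta$, and it maps to $\eta$.
\item Away from $D$, $X_1$ is smooth over $S$ and $\cO_{X_1}$ is isomorphic to a finite free $\cO_Q$-module $L$, via a map $L\to\cO_{X_1}$.
\item The fibers of $P\to S$ are geometrically integral, and so $\cO(P)$ is a projective $\cO(S)$-module.
\end{enumerate}
For (4) see \cite[\S 1.1 and 3.3.1]{rg}. These properties persist if we replace $P$ by a principal open neighborhood of $\zeta$ and shrink $S$.

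Set $M:=L[d^{-1}]/L$. It is a free $\cO_P$-module by (2); fix a basis. Let $Y$ be a simultaneous normalization of $X_T$, or let $Y=X_T^\nu$. The pull-back of $\cO_Y$ to $X_1$ is an algebra $G$ with $L_T\subset G\subset L_T[d^{-1}]$. Set
$$
N(Y):=G/L_T\subset M_T,
$$
a coherent sheaf on $P_T$. If $Y$ is a simultaneous normalization, then $M_T/N(Y)=G[d^{-1}]/G$ is flat over $T$. In this case $N(Y)$ commutes with base change, and it is a subbundle near the generic point of every fiber of $P_T\to T$.

Let $\delta(t)$ be the generic rank of $N(\bar X_{\bar t})$, and set $\delta_0:=\delta(s)$. By the above, $\delta$ is locally constant on $T$ whenever $\SN(T)\neq\emptyset$. Every integral subscheme of $S$ has a dense open subset over a finite cover of which a simultaneous normalization exists. So $\delta$ is constructible on $S$.

Choose $\delta_0$ basis vectors of $M$ such that $N(\bar X_{\bar s})$ projects isomorphically onto their span at the generic point of $P_{\bar s}$. Call a submodule of a pull-back of $M$ a {\it graph} if it projects isomorphically onto this span. A graph is given by a matrix with finitely many nonzero entries.

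We will use the following remark twice.

(5) Let $\bar t$ be a geometric point over $s$. Every finite $\cO_{X_1}$-subalgebra $G\subset L_{\bar t}[d^{-1}]$ is contained in the normalization. So if $G/L_{\bar t}$ has generic rank $\delta_0$, then $G$ is the normalization over the generic point of $P_{\bar t}$.

\smallskip

{\it Step 2: There are no poles.} Let $\Sigma\subset S$ be the closure of the set $(\delta=\delta_0)$. Then $\delta=\delta_0$ at the generic points of $\Sigma$. Normalize the irreducible components of $\Sigma$ in large enough finite extensions of their function fields. We get a normal scheme $\tilde S$ and a finite surjection $\tilde S\to\Sigma$ such that $\tilde Y:=X^\nu_{\tilde S}$ has geometrically normal generic fibers. Let $\tilde G$ be the pull-back of $\cO_{\tilde Y}$ to $X_1$.

Let $E$ be the local ring of $P_{\tilde S}$ at a point over $\zeta$. It is a normal domain. We claim that, over $E$, the module $N(\tilde Y)$ is a graph and $\tilde G$ is a simultaneous normalization.

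Let $R\supset E$ be a complete DVR that dominates $E$ and has algebraically closed residue field. Set $T:=\spec R$, with closed point $0$. The inclusion $E\subset R$ gives a section $\sigma:T\to P_T$ such that $\sigma(0)$ lies over $\zeta$. Consider $Y:=X^\nu_T$ and its algebra $G$. The generic fiber of $Y$ is a base change of a generic fiber of $\tilde Y$.

The algebra $G$ is normal and flat over $R$, and $d$ is nonzero at the generic points of its closed fiber $G_0$. So $G[d^{-1}]/G$ has no $R$-torsion. Hence $G_0\subset L_0[d^{-1}]$, and $G_0/L_0$ has generic rank $\delta_0$. By (5), $G_0$ is normal over the generic point of $P_0$. A codimension 1 point of $\spec G_0$ lies either over this generic point or away from $D$. Thus $G_0$ is regular in codimension 1.

The points of $\spec G_0$ over $D$ and $\sigma(0)$ lie over $\eta$, and $\bar X_{\bar s}$ is smooth at the points over $\eta$. So the normalization of $G_0$ is regular there. By (\ref{bcm.lem}), $G_0$ is normal at these points. Therefore, near $\sigma(0)$, the closed fiber of $N(Y)$ is the pull-back of $N(\bar X_{\bar s})$, which is a graph. It follows that $N(Y)$ is a graph near $\sigma(0)$.

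Restricting along $\sigma$, we see that over the fraction field of $E$ the module $N(\tilde Y)$ is the graph of a matrix $a=(a_{ij})$ whose entries lie in $R$. A normal Noetherian local domain is the intersection of the DVRs that dominate it. So $a_{ij}\in E$.

The preimage in $L_E[d^{-1}]$ of the graph of $a$ is the intersection of $L_E[d^{-1}]$ with the generic fiber of $\tilde G$. It is thus a finite algebra between $\tilde G$ and $\tilde G[d^{-1}]$, so it equals $\tilde G$ by normality. Hence $N(\tilde Y)$ is the graph of $a$. Then $\tilde G$ and $\tilde G[d^{-1}]/\tilde G$ are flat over $\tilde S$. The closed fiber of $\tilde G$ is geometrically normal by (5). This proves the claim.

By (\ref{open.lem}.1), after shrinking $P$ and $S$ we may assume that the claim holds over all of $P_{\tilde S}$. In particular, $\Sigma$ equals $(\delta=\delta_0)$.

\smallskip

{\it Step 3: The chart.} Write $S=\spec A$ and $\tilde S=\spec\tilde A$, so that $a_{ij}\in\tilde A\otimes_A\cO(P)$. Let $B\subset\tilde A$ be the $A$-subalgebra generated by the coefficients
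$$
(1\otimes\lambda)(a_{ij}),\qquad\lambda\in\Hom_A\bigl(\cO(P),A\bigr).
$$
Since $\cO(P)$ is projective, $a_{ij}\in B\otimes_A\cO(P)$. Set $V:=\spec B$. It is reduced and finite over $S$, with image $\Sigma$.

The graph of $a$ is defined over $P_V$. Its preimage in $L_V[d^{-1}]$ is $L_V[d^{-1}]\cap\tilde G$, so it is a finite $\cO_{X_1}$-algebra. It is flat over $V$ and pulls back to $\tilde G$. Hence it is a simultaneous normalization of $X_1\times_SV$. By (\ref{unique.lem}.1) it is the pull-back of $X_V^\nu$, which is therefore a simultaneous normalization near the points over $\eta$.

\smallskip

{\it Step 4: The chart is necessary.} Let $T=\spec C$ be as in (\ref{chart.defn}), with simultaneous normalization $Y$. Let $\zeta_t$ be the generic point of $P_t$ and $E:=\cO_{P_T,\zeta_t}$. Then $Y$ is defined at the images of the points of $X_1\times_ST$ that lie over $D$ and $\zeta_t$. In case (\ref{chart.defn}.2) this holds because these images are generic points of $\overline{\{\eta\}}\times_st$, and their closures meet $W_t$. So $N(Y)$ is a free direct summand of $M\otimes E$.

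The generic points of all fibers of $P_T\to T$ specialize to $\zeta_t$. So $\delta$ is constant on $T$, and $T$ maps into $\Sigma$. Therefore $C\subset\tilde C:=\red(C\otimes_A\tilde A)$. Over $\tilde C$, the pull-backs of $Y$ and $\tilde Y$ agree by (\ref{unique.lem}.1). Thus $N(Y)$ is a graph, and its matrix is the image of $a$. This means that the image of $a_{ij}$ in
$$
(\tilde C/C)\otimes_A\cO(P)
$$
vanishes at $\zeta_t$. By (4), the associated points of this module are generic points of fibers, and these specialize to $\zeta_t$. So the image of $a_{ij}$ is zero. Applying the maps $\lambda$, we see that $B\to\tilde C$ lands in $C$. This is the required lifting.

Finally, take $T$ to be a geometric point of $\Sigma$. The same argument shows that all of its liftings to $\tilde S$ induce the same point of $V$. Since $\tilde S\to V$ is onto, $V\to S$ is radicial. \qed

\begin{thm}\label{chart.thm}
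For every family $f:X\to S$, every $s\in S$ and every closed $W\subset X_s$, there is a necessary chart such that $V$ is reduced and $\SN_W(\cO_{V,v})\neq\emptyset$.
\end{thm}

Proof. We may assume that every irreducible component of $X_s$ and of $\cusp(X_s)$ meets $W$. Let $W^\circ\subset X_s$ be the locus where $X_s$ is smooth of dimension $n$. Choose an open set $X^\circ\subset X$ with $X^\circ_s=W^\circ$, and apply (\ref{chart.lem}) to $(X^\circ,W^\circ)$.

The resulting chart is also necessary for $(X,W)$. Indeed, if $\SN_W(T)\neq\emptyset$, then $X_T$ is flat at the generic points of $W^\circ_t$. Near any point of $W^\circ_t$, the scheme $X_T$ is \'etale locally a closed subscheme of a smooth $T$-scheme with the same closed fiber. Its ideal vanishes at the generic point of this fiber, hence it is zero. So $\SN_{W^\circ}(T)\neq\emptyset$.

We may thus assume that $f$ is smooth along $W^\circ$ and that $S$ is reduced. Apply (\ref{cusp.prop}) to the generic points of $\cusp(X_s)$, one after the other. We reduce to the case where $X':=X^\nu_S$ is a simultaneous normalization near all of them. Shrink $X$ so that the non-smooth locus of $f$ has fiber dimension $<n$. Then $X'\to S$ is a family with $\cusp(X'_s)=\emptyset$.

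Let $T$ be reduced. By (\ref{unique.lem}.1), a simultaneous normalization of an open subset of $X_T$ factors through $X'_T$. Since $X'\to X$ is finite, the two families have the same simultaneous normalizations over $T$. The same holds for germs along $W$ and along its preimage $W'\subset X'_s$. Now apply (\ref{chart.lem}) to $(X',W')$, and replace $V$ by $\red V$. \qed

\begin{say}[Proof of (\ref{local.thm}.1)]
Since $S$ is Henselian, the chart of (\ref{chart.thm}) gives a finite, radicial $V\to S$ with $\SN_W(V)\neq\emptyset$. Let $T$ be reduced, Henselian and Noetherian. Then $\SN_W(T)\neq\emptyset$ iff $T\to S$ lifts to $V$, and both the germ and the lifting are unique. The non-Noetherian case follows by passing to colimits. \qed
\end{say}

\section{Global representability}

\begin{lem}\label{glue.lem}
Let $F$ be $\SN$ or its restriction to reduced schemes. Assume that at every $s\in S$ there is a chart $V\to S_1$, reduced in the second case, and an element $\xi\in\SN(V)$ with the following property. For every $w\in V$ with image $t\in S_1$, the pair $(\cO^h_{V,w},\xi)$ represents $F$ on Noetherian, Henselian, local $\cO^h_{S_1,t}$-algebras.

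Then $F$ is represented by a separated, quasi-finite $S$-scheme with the same geometric points as $S$.
\end{lem}

Proof. In the second case all test schemes below are reduced. Let $T\to S_1$ be of finite type and $Y\in F(T)$. Let $T'\subset T$ be the preimage of the image of $V$. At each point of $T'$, the Henselization of $T$ has a unique map to $V$ that pulls back $\xi$ to $Y$. This map extends to an \'etale neighborhood. So $T'$ is open and, by uniqueness, the maps glue to $T'\to V$. By (\ref{formal.say}), it follows that $V$ is an open subfunctor of $F\times_SS_1$.

The images of the charts in $S$ are constructible, so finitely many of them cover $S$. Let $\mathbf V$ be their disjoint union. Then $\mathbf V\to F$ is representable, \'etale and surjective. So $\mathbf V\times_F\mathbf V$ is an \'etale equivalence relation, and the quotient is an algebraic space $S^{\rm n}$ that represents $F$. It has one point over every geometric point of $S$.

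Hence the \'etale maps $V\times_{S_1}V\to S^{\rm n}\times_SS^{\rm n}$ are jointly surjective. They pull back the diagonal of $S^{\rm n}$ to the diagonals of the $V\to S_1$, which are closed embeddings. Thus $S^{\rm n}\to S$ is separated and quasi-finite, and $S^{\rm n}$ is a scheme by \cite[II.6.16]{knutson}. \qed

\begin{say}[Proof of (\ref{main.thm})]
We start with (2). If $\SN$ is represented by a scheme, then $\SN(C)=\varprojlim\SN(C/\fm^m)$ for every complete local $C$. This bijection factors through the set of germs along the closed fiber, which injects into the limit by (\ref{unique.lem}.2). This gives the extension property.

Conversely, assume that all complete local schemes have the extension property. Then so do all Henselian local schemes. Indeed, by passing to colimits we may assume that they are excellent. Existence then follows by Artin approximation, and uniqueness by faithful flatness. So the algebra $B$ given by (\ref{local.thm}.2) for $\cO^h_{S,s}$ and $W=X_s$ represents $\SN$ itself on Henselian local algebras. Spread it out to a chart $V$ with $\xi\in\SN(V)$. The assumptions of (\ref{spread.lem}) hold. So, after shrinking, those of (\ref{glue.lem}) hold too. This proves (2).

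For (3), a scheme that represents $\SN$ is locally of finite type by (\ref{formal.say}). So its relative tangent spaces $H^0(\cT^1_{\bar s})$ are finite dimensional. If $X_s$ is affine, this forces $\cusp(X_s)$ to be finite.

Now consider (1), and assume the extension property for reduced, complete, local schemes. Take the chart of (\ref{chart.thm}) for $W=X_s$. The completion of $\cO_{V,v}$ is reduced, so there is a simultaneous normalization over it. By Artin approximation, $\SN(V)\neq\emptyset$ after shrinking. Since the chart is necessary, (\ref{glue.lem}) applies.

Conversely, assume that $\SN$ is represented on reduced schemes by a scheme $S'$ of finite type. It has the same geometric points as $S$. Let $(C,\fm)$ be reduced, complete and local, and let $X_C$ have a simultaneous normalization near the closed fiber. By uniqueness, we only need to show that $\SN(C)\neq\emptyset$.

The point of $S'\times_S\spec C$ over $\fm$ has an open neighborhood that is finite over $C$. Let $\spec\tilde C$ be its reduction. Every point of $\spec C$ is the image of the generic point of a DVR $R$ that is local over $C$. After enlarging $R$, the generic fiber of $X_R$ has a geometrically normal normalization. By (\ref{unique.lem}.1), this glues with the given germ to an element of $\SN(R)$. So $\spec R$ lifts to $\spec\tilde C$. Thus $\spec\tilde C\to\spec C$ is onto and $C\subset\tilde C$.

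Set $C_1:=C+\fm\tilde C$. It has the same punctured spectrum as $\tilde C$. So $X_{C_1}$ has simultaneous normalizations over the punctured spectrum and near the closed fiber, and they glue. This gives a $C$-algebra map $\tilde C\to C_1$. Its composite with $C_1\subset\tilde C$ is the identity, since $\SN(\tilde C)$ has only one element. Hence $C_1=\tilde C$, and $C=\tilde C$ by Nakayama's lemma. \qed
\end{say}

\begin{say}[Proof of (\ref{nn.cor})]
Let $Z\subset X$ be the locus in question. It contains the cuspidal loci, which are therefore proper. If $T$ is local, then every neighborhood of the closed fiber of $X_T$ contains $Z_T$. Outside $Z_T$, the identity is the unique simultaneous normalization by (\ref{open.lem}.2). So the extension property holds and (\ref{main.thm}.2) applies. \qed
\end{say}

The assumptions of (\ref{nn.cor}) descend locally to a base of finite type over $\mathbb Z$. So the corollary holds for every Noetherian $S$.

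\begin{exmp}\label{node.exmp}
Let $S=\bA^2_{a,b}$ over a field, and
$$
X:=(xy=a)\setminus(x+y+b=0)\subset\bA^2_{x,y}\times S.
$$
This is a flat, affine family of nodal curves with no cuspidal loci. It is smooth along the fiber over the origin. Let $T$ be the completion of $S$ at the origin. Then $X_T$ is normal, and it has a nodal fiber over the generic point of $(a=0)$. So $\SN(T)=\emptyset$ and the extension property fails. Thus $\SN$ is not representable.
\end{exmp}

\begin{exmp}\label{edge.exmp}
Let $k$ be algebraically closed of characteristic 0, let $S=\bA^1_s$, and
$$
X:=\bigl(y^2=x^3-3sux\bigr)\subset\bA^3_{x,y,u}\times S.
$$
The fiber over $s=0$ has a cuspidal edge. We claim that there is no $S'\to S$ of finite type such that, for Artin local $T$, the family $X_T$ has a simultaneous normalization iff $T\to S$ factors through $S'$. The argument also applies to germs at the origin.

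Let $(C,\fm)$ be an Artin local $k[s]$-algebra with residue field $k$ and $s\in\fm$. If $a\in\fm[u]$ satisfies $a^2=su$ and $a^3=0$, then
$$
x=z^2-2a,\qquad y=z^3-3az
$$
defines a simultaneous normalization $\spec C[z,u]\to X_C$.

Conversely, let $Y$ be a simultaneous normalization near the origin. Its completion is free over $C[[x,u]]$, with a basis $1,z$ such that $z^2\in C[[x,u]]$ and $z$ lifts $y/x$. Then $y=hz$ with $h\equiv x$ modulo $\fm$. By Weierstrass preparation, $h$ is a unit times $x-a$ for some $a\in\fm[[u]]$. So $(x-a)^2$ divides $x^3-3sux$, which gives $a^2=su$.

For $r\geq 1$ write $\bigl(\sum_{i=0}^ra_iu^i\bigr)^2=\sum_lc_lu^l$, and set
$$
C_r:=k[a_0,\dots,a_r]\big/\bigl((a_0,\dots,a_r)^3+(c_l:l\neq 1)\bigr),\qquad s:=c_1.
$$
By the above, $\SN(C_r)\neq\emptyset$. Let $a'\in\fm[[u]]$ be any solution of $(a')^2=su$ over $C_r$. Write $a'\equiv\sum\beta_ia_i$ modulo $\fm^2$, with $\beta_i\in k[[u]]$. The equation says that $\beta_i\beta_j$ depends only on $i+j$, and that $\beta_0\beta_1=u$. So $\beta_i=\beta_0(\beta_1/\beta_0)^i$, and these series have distinct orders. Hence the coefficients of $a'$ span the $(r+1)$-dimensional space $\fm/\fm^2$.

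If $S'$ existed, then $\spec C_r$ would factor through an Artin subscheme of $S'$, over which such a solution exists. The embedding dimension of $S'$ would then exceed $r$ for every $r$, which is impossible.
\end{exmp}

\section{Other applications}

The following valuative criterion needs no assumption at infinity.

\begin{cor}\label{val.cor}
Let $f:X\to S$ be a family with $S$ reduced. Assume that $S$ is weakly normal or that $\cusp(X/S)=\emptyset$. The following are equivalent.
\begin{enumerate}
\item $f$ has a simultaneous normalization.
\item $X_T\to T$ has one whenever $T$ is the spectrum of an excellent DVR whose generic point maps to a generic point of $S$.
\end{enumerate}
\end{cor}

Proof. Assume (2). Let $s\in S$ and $A:=\cO^h_{S,s}$. Let $B$ be the reduced, finite $A$-algebra given by (\ref{local.thm}.1) for $W=X_s$. For a minimal prime $\fp\subset A$, choose an excellent, Henselian DVR $R$ that dominates $A/\fp$ and whose fraction field is separable over $k(\fp)$. By (2), there is an $A$-algebra map $B\to R$. So the radicial morphism $\spec B\to\spec A$ is onto, and its residue field extensions at the generic points are trivial.

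If $S$ is weakly normal, then so is $A$, and hence $B=A$. If $\cusp(X_s)=\emptyset$, then $B$ is a quotient of $A$ by (\ref{local.thm}.2), and again $B=A$. Thus $X_S^\nu$ is a simultaneous normalization near every fiber. \qed

\medskip

The second case reduces the flatness conjecture \cite[6.2.2]{flat} to the case of a DVR, as was done for proper morphisms in \cite{kol11}.

Greuel and Pfister prove a $\delta$-constant criterion for isolated non-normal singularities over a principal ideal domain, and conjecture that it holds over any normal base \cite{gp}. The next result confirms this for equidimensional families of finite type in characteristic 0. Its proof for a DVR is the classical one.

\begin{cor}
Let $f:X\to S$ be a flat family with fibers of pure dimension $n\geq 1$, whose non-normal locus is finite over $S$. Assume that $S$ is weakly normal, and that the normalizations of the generic fibers are geometrically normal. (The latter is automatic in characteristic 0.) Let $\nu_s:\cO_{X_{\bar s}}\to\cO_{\bar X_{\bar s}}$ be the natural map, and set
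$$
\delta(X_s):=\dim\coker\nu_s-\dim\ker\nu_s.
$$
Then $f$ has a simultaneous normalization iff $s\mapsto\delta(X_s)$ is locally constant.
\end{cor}

Proof. Let $T\to S$ be the spectrum of an excellent DVR, with generic point $g$ and closed point $0$, such that the normalization of $X_g$ is geometrically normal. Set $Y:=X_T^\nu$. The complex $\cO_{X_T}\to\cO_Y$ has $T$-flat terms, and its cohomology is finite over $T$. So it has the same Euler characteristic on both fibers. Since $Y_{\bar 0}$ is reduced, this gives
$$
\delta(X_0)-\delta(X_g)=\dim\bigl(\cO_{\bar X_{\bar 0}}/\cO_{Y_{\bar 0}}\bigr).
$$
Thus $\SN(T)\neq\emptyset$ iff $\delta(X_0)=\delta(X_g)$. Every specialization in $S$ is realized by such a $T$, so the condition is necessary. It is sufficient by (\ref{val.cor}). \qed

\end{document}
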